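\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\BMOA}{\mathit{BMOA}}
\newcommand{\VMOA}{\mathit{VMOA}}
\newcommand{\Bloch}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\roman{enumi}}

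\title[Sums of composition operators on BMOA]
{Compact and weakly compact sums of composition operators on BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a bounded operator on $\BMOA$ that is a sum of $N$ weighted
composition operators. We prove that the essential norm of $T$ is at most
$CN^{1/4}$ times its distance from the weakly compact operators, and that the
order $N^{1/4}$ is optimal. In particular, $T$ is compact whenever it is weakly
compact. This implication extends to absolutely convergent series, but it fails
in the closed linear span of the composition operators. We also characterize
compactness in terms of the symbols, and show that a linear combination of
composition operators which is compact on $\BMOA$ maps the Bloch space
compactly into $\BMOA$.
\end{abstract}

\maketitle

\section{Introduction}

For a point $a$ of the unit disc $\D$ put $\sigma_a(z)=(a-z)/(1-\bar az)$, and
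for $f$ analytic in $\D$ put
\[
 \gamma(f,a)=\norm{f\circ\sigma_a-f(a)}_{H^2},\qquad
 \abs{f}_*=\sup_{a\in\D}\gamma(f,a).
\]
The functions with $\abs f_*<\infty$ form the Banach space $\BMOA$, normed by
$\norm f_*=\abs{f(0)}+\abs f_*$. Those with $\gamma(f,a)\to0$ as $\abs a\to1$
form its subspace $\VMOA$.

Every analytic self-map $\varphi$ of $\D$ defines a bounded \emph{composition
operator} $C_\varphi f=f\circ\varphi$ on $\BMOA$. We denote by $\cS_N$ the set
of bounded operators on $\BMOA$ of the form
\begin{equation}\label{eq:T}
 Tf=\sum_{j=1}^N u_j\cdot(f\circ\varphi_j),
\end{equation}
where $u_j\colon\D\to\C$ and $\varphi_j\colon\D\to\D$ are analytic. The
individual terms need not be bounded. The subset $\cL_N$ consists of the linear
combinations $\sum_{j=1}^N\lambda_jC_{\varphi_j}$. We write $\norm T_e$ and
$\norm T_w$ for the distances from $T$ to the compact and to the weakly compact
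operators, respectively.

Compactness of $C_\varphi$ on $\BMOA$ was characterized by Bourdon, Cima and
Matheson \cite{BCM} and by Smith \cite{Smith}. Wulan, Zheng and Zhu \cite{WZZ}
found the criterion $\abs{\varphi^n}_*\to0$. Our starting point is the theorem
of Laitila, Nieminen, Saksman and Tylli \cite{LNST}, by which compactness and
weak compactness of $C_\varphi$ are both equivalent to
\begin{equation}\tag{L}\label{L}
 \lim_{\abs{\varphi(a)}\to1}
 \norm{\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a}_{H^2}=0.
\end{equation}
Essential norm estimates followed in \cite{GLL} and \cite{LL}. Laitila,
Lindstr\"om and Norrbo \cite{LLN} proved the equivalence of compactness and weak
compactness for one weighted composition operator; see \cite{Norrbo} for
weighted spaces. The result closest to ours is due to Shi and Zhu \cite{SZ}, who
recently showed that
\[
 \norm{C_\varphi-C_\psi}_e\asymp\norm{C_\varphi-C_\psi}_w
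 \asymp\limsup_{n\to\infty}\norm{\varphi^n-\psi^n}_*
 \asymp\limsup_{\abs c\to1}\abs{\sigma_c\circ\varphi-\sigma_c\circ\psi}_*,
\]
and that a non-compact difference fixes a copy of $c_0$. We know of no such
result for three symbols, or for two symbols with weights.

Our main theorem covers all finite sums. Throughout, $C$ denotes an absolute
constant and $C_N$ a constant depending only on $N$. Both may change from line
to line.

\begin{theorem}\label{thm:main}
For $T\in\cS_N$ as in \eqref{eq:T} the following are equivalent:
\begin{enumerate}
\item $T$ is compact on $\BMOA$.
\item $T$ is weakly compact on $\BMOA$.
\item $T$ fixes no copy of $c_0$.
\item The map $\zeta\mapsto\sum_ju_j\log(1-\bar\zeta\varphi_j)$ is continuous
from the unit circle $\T$ into $\BMOA$.
\end{enumerate}
Moreover, every $T\in\cS_N$ satisfies
\begin{equation}\label{eq:main}
 \norm T_w\le\norm T_e\le CN^{1/4}\norm T_w .
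\end{equation}
\end{theorem}

The equivalence of (i)--(iii) persists for absolutely convergent series of
weighted composition operators (Corollary~\ref{cor:series}). One might hope that
it holds for all norm limits of finite sums, or even that \eqref{eq:main} holds
with a constant independent of $N$. Both statements are false.

\begin{theorem}\label{thm:sharp}
There is a weakly compact, non-compact operator $W$ on $\BMOA$ such that
$\dist(W,\cL_N)\le CN^{-1/4}$ for all $N$. Consequently the best constant in
the upper estimate of \eqref{eq:main} has order exactly $N^{1/4}$, both on
$\cS_N$ and on $\cL_N$.
\end{theorem}

For constant weights the criteria known for one symbol have direct analogues.
Let $\Bloch$ be the Bloch space, with seminorm
$\abs f_\Bloch=\sup_{z\in\D}(1-\abs z^2)\abs{f'(z)}$.

\begin{theorem}\label{thm:linear}
For $T=\sum_{j=1}^N\lambda_jC_{\varphi_j}$ the following are equivalent:
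\begin{enumerate}
\item $T$ is compact on $\BMOA$.
\item For $1\le j\le N$ and $1\le m\le2N$ one has
$\gamma(T(\sigma_{\varphi_j(a)}^m),a)\to0$ as $\abs{\varphi_j(a)}\to1$.
\item $\abs{\sum_j\lambda_j\sigma_c\circ\varphi_j}_*\to0$ as $\abs c\to1$.
\item $\abs{\sum_j\lambda_j\varphi_j^n}_*\to0$ as $n\to\infty$.
\item $T$ is a compact operator from $\Bloch$ into $\BMOA$.
\end{enumerate}
\end{theorem}

Powers are pointwise, so for $T=C_\varphi$ condition (ii) reduces to \eqref{L}.
The counterpart of (iv) for operators on $\Bloch$ is due to Shi and Li
\cite{SL}. Condition (v) appears to be new even for $N=1$. The corresponding
fact for $\VMOA$ was discovered in \cite{LNST}, whose last remark asks for a
$\BMOA$ version.

Section~\ref{sec:cpt} contains the function-theoretic criteria. In
Section~\ref{sec:weak} we prove \eqref{eq:main} by a stopping time argument and
complete the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved
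in Section~\ref{sec:example}, and Section~\ref{sec:bloch} treats the Bloch
space.

\section{Compactness criteria}\label{sec:cpt}

Arc length on $\T$ is normalized, and $\norm\cdot_p$ is the norm of $L^p(\T)$.
For standard facts on $\BMOA$ we refer to \cite[Ch.~VI]{Garnett}. In particular,
the Riesz projection
\[
 Pg(w)=\int_\T\frac{g(\zeta)}{1-\bar\zeta w}\,\abs{d\zeta}
\]
maps $L^\infty$ boundedly onto $\BMOA$; we write $\norm P$ for its norm between
these spaces. With $I$ running through the arcs of $\T$, put
\[
 \beta(T)=\limsup_{\abs I\to0}\norm{TP\chi_I}_*,\qquad
 \alpha_0(T)=\max_{\substack{1\le j\le N\\1\le m\le2N}}\,
 \limsup_{\abs{\varphi_j(a)}\to1}\gamma(T(\sigma^m_{\varphi_j(a)}),a).
\]
An upper limit as $\abs{\varphi_j(a)}\to1$ is taken to be $0$ if
$\norm{\varphi_j}_\infty<1$. The goal of this section is the following
estimate.

\begin{theorem}\label{thm:tests}
If $T\in\cS_N$, then $\norm T_e\asymp\beta(T)$. If $T\in\cL_N$, then also
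\[
 \norm T_e\asymp\alpha_0(T)\asymp\limsup_{\abs c\to1}\abs{T\sigma_c}_*
 \asymp\limsup_{n\to\infty}\abs{T(z^n)}_* .
\]
The comparison constants depend only on $N$.
\end{theorem}

We first collect some tools, which will also serve in Section~\ref{sec:weak}.
One has $\abs f_\Bloch\le\abs f_*\le\norm f_\infty$. Littlewood's subordination
principle gives $\gamma(f\circ\psi,a)\le\gamma(f,\psi(a))$ for analytic
$\psi\colon\D\to\D$. Let $\Psi$ be the family of maps $\psi(z)=\sigma_a(sz)$
with $a\in\D$ and $0<s<1$, and write
\[
 h^\psi=h\circ\psi-h(\psi(0)).
\]
Then $\abs{h^\psi}_*\le\abs h_*=\sup_{\psi\in\Psi}\norm{h^\psi}_2$. Hence
$\norm\cdot_*$ is lower semicontinuous under locally uniform convergence.

If $h\in\BMOA$ and $h(0)=0$, then
\begin{equation}\label{eq:L4}
 \norm h_4^4\le C_0\abs h_*^2\norm h_2^2
\end{equation}
with an absolute constant $C_0\ge1$. This follows from the Littlewood--Paley
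formula for $h^2$ and Carleson's embedding theorem for the measure
$\abs{h'}^2(1-\abs z^2)\,dA$. Put $c_*=1/(16C_0)$. For $h\in\BMOA$ we obtain a
simple form of the John--Str\"omberg criterion \cite{Stromberg}:
\begin{equation}\label{eq:JS}
 \sup_{\psi\in\Psi}\abs{\{\zeta\in\T:\abs{h^\psi(\zeta)}>\lambda\}}\le c_*
 \quad\Longrightarrow\quad\abs h_*\le2\lambda .
\end{equation}
Indeed, $\norm{h^\psi}_2\le\lambda+c_*^{1/4}\norm{h^\psi}_4
\le\lambda+\frac12\abs h_*$.

Let $B_t$ be planar Brownian motion started at $0$ and $\tau$ its exit time from
$\D$, so that $B_\tau$ is uniformly distributed on $\T$. Suppose that $h$ is
analytic near $\overline\D$, with values in $\C$ or in Euclidean space $\C^m$.
Then $h(B_{t\wedge\tau})$ is a martingale. For a stopping time $\tau'$ the
strong Markov property gives
\begin{equation}\label{eq:BM}
 \E\bigl(\abs{h(B_\tau)-h(B_{\tau'})}^2\mid\mathcal F_{\tau'}\bigr)
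 =\gamma(h,B_{\tau'})^2\quad\text{on }\{\tau'<\tau\}.
\end{equation}

Call a sequence $(g_k)$ in the unit ball of $C(\T)$ \emph{admissible} if it tends
to $0$ weak-star in $L^\infty$. In that case, if $\chi\in L^\infty$ vanishes off
a closed arc $J$, then
\begin{equation}\label{eq:off}
 P(g_k\chi)\to0\quad\text{locally uniformly in }\C\setminus J .
\end{equation}

\begin{lemma}\label{le:null}
Let $T\in\cS_N$.
\begin{enumerate}
\item If $\norm{f_k}_*\le1$ and $f_k\to0$ locally uniformly, then
$\limsup_k\norm{Tf_k}_*\le\norm T_e$.
\item There is an admissible sequence with
$\norm T_e\le C\limsup_k\abs{TPg_k}_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dilations $K_rf(z)=f(rz)$, $0<r<1$, are compact contractions of $\BMOA$, and
$T$ preserves locally uniform convergence.

(i) By lower semicontinuity we may replace each $f_k$ by a suitable dilate, and
so assume $f_k\in\VMOA$. Since $\VMOA^*=H^1$ and polynomials are dense in $H^1$,
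the sequence is then weakly null. Compact operators send it to norm-null
sequences, and (i) follows.

(ii) Let $r_k\to1$. Choose $\norm{f_k}_*\le1$ with
$\norm{T(f_k-K_{r_k}f_k)}_*>\norm T_e-1/k$. By lower semicontinuity the same
inequality holds for $T(K_{s_k}-K_{r_k})f_k$ with some $s_k\in(r_k,1)$. Write
$f_k=Pb_k$ with $\norm{b_k}_\infty\le C$, extend $b_k$ harmonically, and put
$g_k(\zeta)=(b_k(s_k\zeta)-b_k(r_k\zeta))/(2C)$. Each Fourier coefficient of
$g_k$ tends to $0$, so $(g_k)$ is admissible. Finally,
$2C\,Pg_k=(K_{s_k}-K_{r_k})f_k$ and $TPg_k(0)\to0$.
\end{proof}

We write $\nu(f)=\int f\,d\nu$. For $T$ as in \eqref{eq:T} we have
\[
 Tf(z)-Tf(a)=\nu_{z,a}(f),\qquad
 \nu_{z,a}=\sum_{j=1}^N
 \bigl(u_j(z)\delta_{\varphi_j(z)}-u_j(a)\delta_{\varphi_j(a)}\bigr).
\]
This measure is supported on at most $2N$ points. Such measures are controlled
by finitely many moments, however close together the points may be.

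\begin{lemma}\label{le:hermite}
Let $\nu$ be a complex measure supported on a set $Z\subset\overline\D$ of at most
$n$ points. If $f$ is analytic and $\abs f\le1$ on the (possibly disconnected)
open set $\{w:\dist(w,Z)<d\}$, then
\[
 \abs{\nu(f)}\le C(n,d)\max_{0\le m<n}\abs{\nu(w^m)}.
\]
\end{lemma}

\begin{proof}
Let $q(w)=\prod_{x\in Z}(w-x)$, and let $\Gamma$ be the oriented boundary of the
union of the discs of radius $d/2$ about the points of $Z$. Hermite's polynomial
\[
 p(w)=\frac1{2\pi i}\int_\Gamma\frac{f(\xi)}{q(\xi)}\,
 \frac{q(\xi)-q(w)}{\xi-w}\,d\xi
\]
has degree less than $n$ and agrees with $f$ on $Z$. Its coefficients are
bounded in terms of $n$ and $d$, because $\Gamma$ has length at most $\pi nd$
and $\abs q\ge(d/2)^{\#Z}$ on $\Gamma$. Since $\nu(f)=\nu(p)$, the lemma follows.
\end{proof}

Next we localize this estimate. Let $\rho(z,w)=\abs{\sigma_z(w)}$ be the
pseudo-hyperbolic metric and $\Delta(c)=\{w:\rho(c,w)<1/2\}$. Fix a maximal set
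$\Lambda\subset\D$ with mutual $\rho$-distances at least $1/10$. Each point of
$\D$ lies in at most $C$ of the discs $\Delta(c)$, $c\in\Lambda$. Define
\[
 \kappa_c(z)=1-\bar c\sigma_c(z)=\frac{1-\abs c^2}{1-\bar cz},\qquad
 t_{c,m}=\kappa_c\sigma_c^m,
\]
and, for $\nu$ supported on at most $2N$ points of $\D$,
\[
 q_c(\nu)=\inf_{\nu'}
 \Bigl(\sum_{m=0}^{4N-1}\abs{(\nu-\nu')(t_{c,m})}^2\Bigr)^{1/2}.
\]
The infimum is over the measures $\nu'$ supported on at most $2N$ points of
$\D\setminus\Delta(c)$. Thus $q_c(\nu)=0$ unless $\nu$ has an atom in
$\Delta(c)$, and so
\begin{equation}\label{eq:few}
 \#\{c\in\Lambda:q_c(\nu)>0\}\le CN .
\end{equation}

Let $Z\subset\D$ have at most $2N$ points. Its \emph{clusters} are the classes of
the equivalence relation on $Z$ generated by $\rho(z,w)<1/(20N)$. A cluster $E$
has $\rho$-diameter less than $1/10$, so we can fix $c_E\in\Lambda$ with
$\rho(c_E,w)<1/5$ for all $w\in E$.

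\begin{lemma}\label{le:cluster}
If $\nu$ is supported on $Z$, $E$ is a cluster of $Z$ and $f$ is analytic in
$\D$, then
\[
 \Abs{\int_Ef\,d\nu}\le C_N\,q_{c_E}(\nu)\sup_{\Delta(c_E)}\abs f .
\]
\end{lemma}

\begin{proof}
Let $c=c_E$ and let $\nu'$ be as in the definition of $q_c$. The image $\mu$ of
$\kappa_c\cdot(\nu-\nu')$ under $\sigma_c$ has at most $4N$ atoms, and
$\mu(w^m)=(\nu-\nu')(t_{c,m})$. The set $\sigma_c(E)$ lies in
$\{\abs w<1/5\}$, so its Euclidean distance from the other atoms of $\mu$ is at
least $1/(25N)$. Let $d=1/(50N)$. Apply Lemma~\ref{le:hermite} to the function
which equals $f(\sigma_c(w))/(1-\bar cw)$ within distance $d$ of $\sigma_c(E)$
and equals $0$ within distance $d$ of the other atoms. Its $\mu$-integral is
$\int_Ef\,d\nu$. Now take the infimum over $\nu'$.
\end{proof}

The main step is to bound all the numbers $q_c(\nu_{z,a})$ simultaneously in
terms of
\[
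 \alpha(T)=\max_{\substack{1\le j\le N\\0\le m<2N}}\,
 \limsup_{\abs{\varphi_j(a)}\to1}\gamma(Tt_{\varphi_j(a),m},a).
\]
We test the hypothesis at a point where an intermediate level is reached. This
idea comes from \cite[Sec.~2]{LNST} and is also used in \cite{SZ}.

\begin{prop}\label{prop:q}
Let $T\in\cS_N$ and $\eps>\alpha(T)$. There are $r<1$ and $M<\infty$ with the
following property. For each $\psi\in\Psi$ and all $\zeta\in\T$ outside a set of
measure at most $c_*/2$, the measure $\nu=\nu_{\psi(\zeta),\psi(0)}$ satisfies
\[
 q_c(\nu)\le C_N\eps\quad(c\in\Lambda,\ \abs c>r),\qquad
 q_c(\nu)\le M\quad(c\in\Lambda,\ \abs c\le r).
\]
\end{prop}

\begin{proof}
Let $G_c=(Tt_{c,m})_{0\le m<4N}$, an analytic map into $\C^{4N}$. Suppose that
$b\in\Delta(c)$ and put $c'=\sigma_b(c)$, so $\abs{c'}<1/2$. Then
$\sigma_c\circ\sigma_b$ is a unimodular multiple of $\sigma_{c'}$, and
\[
 \frac{\kappa_c}{\kappa_b}(\sigma_b(w))
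 =\frac{1-\abs c^2}{(1-\bar cb)(1-\overline{c'}w)}.
\]
Hence $(t_{c,m}/\kappa_b)\circ\sigma_b$ is analytic and bounded by $C_N$ on
$\{\abs w<3/2\}$ for $m<4N$. Lemma~\ref{le:hermite}, applied to the image of
$\kappa_b\nu_{z,x}$ under $\sigma_b$, gives
\[
 \abs{G_c(z)-G_c(x)}\le C_N\max_{m<2N}\abs{Tt_{b,m}(z)-Tt_{b,m}(x)},
 \qquad z,x\in\D .
\]
Taking $b=\varphi_j(x)$, we find $r<1$ such that, with $\eps_1=C_N\eps$,
\begin{equation}\label{eq:G}
 \gamma(G_c,x)\le\eps_1\quad
 \text{if $\abs c>r$ and $\varphi_j(x)\in\Delta(c)$ for some $j$.}
\end{equation}

Fix $\psi$, and put $a=\psi(0)$ and $Q_c(t)=q_c(\nu_{\psi(B_t),a})$. Then
$Q_c(0)=0$ and
\[
 \abs{Q_c(t)-Q_c(s)}\le\abs{G_c(\psi(B_t))-G_c(\psi(B_s))}.
\]
Let $K>0$ and consider $c\in\Lambda$ with $\abs c>r$. For at most $CN$ of these
points, $\Delta(c)$ contains some $\varphi_j(a)$. For each of them
\eqref{eq:G} gives $\Prob(Q_c(\tau)>K\eps_1)\le K^{-2}$.

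For any other such $c$, let $A_c$ be the event that $Q_c$ reaches $2\eps_1$ before
time $\tau$. At the first time $t$ when it does so, $\Delta(c)$ must contain some
$\varphi_j(\psi(B_t))$. By \eqref{eq:BM}, subordination and \eqref{eq:G},
\[
 \Prob\bigl(A_c\cap\{\abs{Q_c(\tau)-2\eps_1}\ge s\eps_1\}\bigr)
 \le s^{-2}\,\Prob(A_c),\qquad s>0 .
\]
We use this with $s=K$ and with $s=2$ to get
\[
 \Prob\bigl(Q_c(\tau)>(K+2)\eps_1\bigr)\le K^{-2}\,\Prob(A_c)
 \le\tfrac43K^{-2}\,\Prob(Q_c(\tau)>0).
\]
By \eqref{eq:few}, the probabilities on the right have sum at most $CN$.
Altogether, $Q_c(\tau)\le(K+2)\eps_1$ for all $c\in\Lambda$ with $\abs c>r$, except
with probability $CN/K^2$. This is at most $c_*/4$ for a suitable $K=C_N$.

Only finitely many $c\in\Lambda$ have $\abs c\le r$, and for them
$\E Q_c(\tau)^2\le\sum_{m<4N}\abs{Tt_{c,m}}_*^2$. Chebyshev's inequality now
provides $M$, independent of $\psi$.
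\end{proof}

To handle non-constant weights we need one more lemma.

\begin{lemma}\label{le:arcs}
Let $w_1,\dots,w_N\in\D$, let $J$ be an arc and let $\norm g_\infty\le1$. There is
a finite sum $v=\sum_Ib_IP\chi_I$ over arcs $I\subset J$ such that
$\sum_I\abs{b_I}\le CN$ and $v(w_j)=P(g\chi_J)(w_j)$ for all $j$.
\end{lemma}

\begin{proof}
The absolutely convex hull of the vectors $(P\chi_I(w_j))_{j=1}^N$, $I\subset J$,
is compact in $\C^N$. By separation it suffices to show that
$\int_J\abs F\le CN\sup_{I\subset J}\abs{\int_IF}$ for every function
$F(\zeta)=\sum_jy_j/(1-\bar\zeta w_j)$ with $y_j\in\C$. After multiplication by
$\prod_j\abs{1-\bar\zeta w_j}^2$, the real and imaginary parts of $F$ become
trigonometric polynomials of degree at most $N$. So $J$ splits into at most
$4N+1$ arcs $I$ on each of which $F$ stays in one closed quadrant. On such an
arc $\int_I\abs F\le\sqrt2\,\abs{\int_IF}$.
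\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Let $\eps>\alpha(T)$ and take $r,M$ from Proposition~\ref{prop:q}. Choose $R<1$
such that $\Delta(c)\subset\{\abs w\le R\}$ for $\abs c\le r$, and write
$[f]_R=\sup_{\abs w\le R}\abs{f(w)}$. Given $\psi\in\Psi$ and $\zeta\in\T$, put
$a=\psi(0)$, $z=\psi(\zeta)$ and $\nu=\nu_{z,a}$. Call a cluster $E$ of
$\{\varphi_j(z),\varphi_j(a):1\le j\le N\}$ \emph{outer} if $\abs{c_E}>r$, and
\emph{inner} otherwise. By Lemma~\ref{le:cluster}, for $\zeta$ outside a set of
measure $c_*/2$ and for all analytic $f$,
\begin{equation}\label{eq:E}
 \Abs{\int_Ef\,d\nu}\le
 \begin{cases}
  C_N\eps\sup_{\Delta(c_E)}\abs f,&E\text{ outer},\\
  C_NM[f]_R,&E\text{ inner}.
 \end{cases}
\end{equation}
Note that $f$ oscillates by at most $C\abs f_\Bloch$ on any disc $\Delta(c)$. Let
$(g_k)$ be as in Lemma~\ref{le:null}(ii).

\emph{General weights.} Lemma~\ref{le:null}(i) gives
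$\beta(T)\le\norm P\norm T_e$. Next we check that $\alpha(T)\le C_N\beta(T)$.
For $m<2N$ the function $t_{c,m}=\sigma_c^m-\bar c\sigma_c^{m+1}$ has supremum
and total variation at most $CN$ on $\T$. Let $J$ be the arc of length $\delta$
centred at $c/\abs c$. Then $t_{c,m}\chi_J$ is a uniform limit of sums
$\sum b_I\chi_I$ with $I\subset J$ and $\sum\abs{b_I}\le CN$. Also
$\sup_{\T\setminus J}\abs{t_{c,m}}\to0$ as $\abs c\to1$. Since
$t_{c,m}=Pt_{c,m}$, we get
\[
 \limsup_{\abs c\to1}\norm{Tt_{c,m}}_*
 \le CN\sup_{\abs I\le\delta}\norm{TP\chi_I}_*,
\]
and we let $\delta\to0$. It remains to show that $\norm T_e\le C_N\eps$ when
$\eps$ also exceeds $\beta(T)$.

Choose an integer $n\ge4$ so large that $\norm{TP\chi_I}_*\le\eps$ and
$M[P\chi_I]_R\le\eps$ whenever $\abs I\le1/n$. Divide $\T$ into $n$ equal arcs.
At most $2N$ of them come within distance $1/n$ of a point $\varphi_j(a)$. Apply
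Lemma~\ref{le:arcs} to each of these, with $g=g_k$ and $w_j=\varphi_j(a)$. Let
$v$ be the sum of the resulting functions and put $f=Pg_k-v$. By \eqref{eq:off}
there is $k_0$, independent of $\psi$, such that for $k\ge k_0$
\[
 \max_j\abs{f(\varphi_j(a))}\le1,\qquad\abs f_*\le C_N,\qquad
 M[f]_R\le C_N\eps,\qquad\abs{Tv}_*\le C_N\eps .
\]
Apply Chebyshev's inequality to $(f\circ\varphi_j)^\psi$ and $(Tv)^\psi$. Outside a
further set of measure $c_*/2$ we obtain $\max_j\abs{f(\varphi_j(z))}\le C_N$ and
$\abs{\nu(v)}\le C_N\eps$. Then $\abs f\le C_N$ on every $\Delta(c_E)$, and
\eqref{eq:E} yields
\[
 \abs{(TPg_k)^\psi(\zeta)}\le\abs{\nu(f)}+\abs{\nu(v)}\le C_N\eps .
\]
By \eqref{eq:JS}, $\abs{TPg_k}_*\le C_N\eps$ for $k\ge k_0$. Hence
$\norm T_e\le C_N\eps$.

\emph{Constant weights.} Now we assume only that $\eps>\alpha(T)$. Let $f=Pg_k$,
with $k$ so large that $[f]_R\le1$ and $M[f]_R\le\eps$. Outside a further set of
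measure $c_*/2$ we have $\abs{f(\varphi_j(z))-f(\varphi_j(a))}\le C_N$ for all $j$.

Join two clusters if one contains $\varphi_j(z)$ and the other contains
$\varphi_j(a)$ for some $j$. Let $U$ be the union of the clusters in a connected
component of this graph. Since the weights are constant, $\nu(U)=0$. Moreover,
$f$ oscillates by at most $C_N$ on the union of the discs $\Delta(c_E)$,
$E\subset U$. If $U$ contains an inner cluster, then $\abs f\le C_N$ on this
union. Otherwise the same bound holds after subtracting a constant from $f$,
which does not change $\int_Uf\,d\nu$. In both cases \eqref{eq:E} gives
$\abs{\int_Uf\,d\nu}\le C_N\eps$. Summing over $U$ and using \eqref{eq:JS}, we
conclude that $\norm T_e\le C_N\alpha(T)$.

Since $T1$ is constant, $\alpha(T)\le2\alpha_0(T)$. The expansion
\begin{equation}\label{eq:series}
 \sigma_c(w)=c-(1-\abs c^2)\sum_{n\ge1}\bar c^{\,n-1}w^n
\end{equation}
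shows that for $m\ge1$
\[
 \int_\T\xi^{m-1}\,\sigma_{\xi/2}\circ\sigma_b\,\abs{d\xi}
 =-3\cdot2^{-m-1}\sigma_b^m .
\]
Here $\sigma_{\xi/2}\circ\sigma_b$ is a unimodular multiple of some $\sigma_c$
with $\rho(b,c)=1/2$. Thus
$\alpha_0(T)\le C_N\limsup_{\abs c\to1}\abs{T\sigma_c}_*$. Finally we use the
power series argument of \cite{LL,SZ}. The coefficients of $w^n$, $n\ge1$, in
\eqref{eq:series} have absolute sum at most $2$, and each tends to $0$ as
$\abs c\to1$. Together with Lemma~\ref{le:null}(i) this gives
\[
 \limsup_{\abs c\to1}\abs{T\sigma_c}_*\le2\limsup_{n\to\infty}\abs{T(z^n)}_*
 \le2\norm T_e .\qedhere
\]
\end{proof}

Theorem~\ref{thm:tests} contains the equivalence of (i)--(iv) in
Theorem~\ref{thm:linear}. If $I$ runs counterclockwise from $\zeta$ to $\xi$, then
\[
 P\chi_I(z)=\abs I+\frac1{2\pi i}\bigl(\log(1-\bar\xi z)-\log(1-\bar\zeta z)\bigr).
\]
So $\beta(T)=0$ means exactly that the map in Theorem~\ref{thm:main}(iv) is
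uniformly continuous. Hence (i) and (iv) of Theorem~\ref{thm:main} are
equivalent.

\section{Weak compactness}\label{sec:weak}

Let $\cW$ be the linear space of bounded operators $W$ on $\BMOA$ for which
$WP\colon C(\T)\to\BMOA$ is weakly compact. Put $d(T)=\dist(T,\cW)$. This is a
seminorm, and $d(T)\le\norm T_w$.

By a theorem of Pe{\l}czy\'nski \cite{Pelczynski}, an operator defined on $C(\T)$
is either weakly compact or bounded below on a subspace isomorphic to $c_0$. If
$WP$ is bounded below on such a subspace $X$, then so is $P$, and $W$ is bounded
below on $PX\cong c_0$. Thus $\cW$ contains every operator that fixes no copy of
$c_0$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of
Theorem~\ref{thm:main} are trivial. The remaining assertions of that theorem
follow from the next result, applied to a sum with one term.

\begin{theorem}\label{thm:weak}
Let $T_l\in\cS_{N_l}$, and let $T=\sum_lT_l$ be a finite sum or a norm convergent
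series with $\sum_l\sqrt{N_l}\,d(T_l)<\infty$. Then
\[
 \norm T_e^2\le C\,d(T)\sum_l\sqrt{N_l}\,d(T_l).
\]
\end{theorem}

\begin{cor}\label{cor:series}
Let $T=\sum_{j=1}^\infty u_jC_{\varphi_j}$, where
$\sum_j\norm{u_jC_{\varphi_j}}<\infty$. If $T$ is weakly compact, or merely fixes
no copy of $c_0$, then $T$ is compact.
\end{cor}

To prove the theorem we split $TPg_k$ into many pieces, only a few of which are
appreciable at any given point. The next lemma estimates sums of this kind.

\begin{lemma}\label{le:sparse}
Let $h_1,\dots,h_M$ be analytic near $\overline\D$ and vanish at $0$. Let
$n,K\ge1$ be integers and $0<\eps\le A$. Put
\[
 h_S=\sum_{i\in S}h_i,\qquad h=\sum_{i=1}^Mh_i,\qquad
 \eta(z)=\min_{\#S\le n}\sum_{i\notin S}\abs{h_i(z)}.
\]
Suppose that $\sum_i\norm{h_i}_1\le A$, and that $\abs{h_S}_*\le\eps$ whenever
$\#S\le Kn$. Then for $\lambda>0$
\[
 \abs{\{\zeta\in\T:\abs{h(\zeta)}>\lambda\}}
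 \le\Prob\Bigl(\sup_{t\le\tau}\eta(B_t)\ge\eps\Bigr)
 +\frac A{K\eps}+\frac{32\eps A}{\lambda^2}.
\]
\end{lemma}

\begin{proof}
Let $S(z)$ be the first set, in some fixed ordering, that attains the minimum
defining $\eta(z)$. Let $\tau'=\tau\wedge\inf\{t:\eta(B_t)\ge\eps\}$. Starting
from $\tau_0=0$ and $S_0=\emptyset$, define for $1\le k\le K$
\begin{align*}
 \tau_k&=\tau'\wedge\inf\{t\ge\tau_{k-1}:\abs{(h-h_{S_{k-1}})(B_t)}\ge2\eps\},\\
 S_k&=S_{k-1}\cup S(B_{\tau_k}).
\end{align*}
Since $\eta(B_t)\le\eps$ for $t\le\tau'$, and by continuity,
\begin{equation}\label{eq:stop}
 \abs{(h-h_{S_k})(B_{\tau_k})}\le\eps,\qquad
 \abs{(h-h_{S_{k-1}})(B_{\tau_k})}\le2\eps .
\end{equation}
The second inequality is an equality when $\tau_k<\tau'$. In that case
$\sum_{i\in S_k\setminus S_{k-1}}\abs{h_i(B_{\tau_k})}\ge\eps$. The sets
$S_k\setminus S_{k-1}$ are disjoint, the $k$th one is
$\mathcal F_{\tau_k}$-measurable, and each $\abs{h_i(B_{t\wedge\tau})}$ is a
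submartingale. Therefore
\begin{equation}\label{eq:count}
 \eps\sum_{k=1}^K\Prob(\tau_k<\tau')
 \le\sum_{k=1}^K\E\sum_{i\in S_k\setminus S_{k-1}}\abs{h_i(B_\tau)}\le A .
\end{equation}
In particular $\Prob(\tau_K<\tau')\le A/(K\eps)$.

The martingale difference $h(B_{\tau_k})-h(B_{\tau_{k-1}})$ vanishes unless
$\tau_{k-1}<\tau'$. The part of it coming from $h-h_{S_{k-1}}$ has modulus at
most $3\eps$, by \eqref{eq:stop}. The part coming from $h_{S_{k-1}}$ has
conditional $L^2$ norm at most $\eps$ given $\mathcal F_{\tau_{k-1}}$, by
\eqref{eq:BM} and optional stopping, since $\#S_{k-1}\le Kn$. Orthogonality and
\eqref{eq:count} now give
\[
 \E\abs{h(B_{\tau_K})}^2\le16\eps^2\sum_{k=0}^{K-1}\Prob(\tau_k<\tau')
 \le16\eps^2(1+A/\eps)\le32\eps A .
\]
Since $h(B_\tau)=h(B_{\tau_K})$ unless $\tau'<\tau$ or $\tau_K<\tau'$, the lemma
follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
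For $W\in\cW$ put
\[
 \omega_W(t)=\sup\bigl\{\norm{WPg}_*:
 g\in C(\T),\ \norm g_\infty\le1,\ \abs{\{g\ne0\}}\le t\bigr\}.
\]
The measures $(WP)^*x^*$, $\norm{x^*}\le1$, form a relatively weakly compact set
by Gantmacher's theorem. They annihilate $\bar\zeta^m$ for $m\ge1$, so they lie in
$L^1$ by the F.\ and M.\ Riesz theorem. They are thus uniformly integrable by the
Dunford--Pettis theorem, and
\begin{equation}\label{eq:omega}
 \omega_W(t)\to0\quad\text{as }t\to0 .
\end{equation}

For $M\ge4$ let $\chi_1,\dots,\chi_M\ge0$ be a continuous partition of unity on
$\T$, with $\chi_i$ supported on a closed arc $J_i$ of length $2/M$, and with
equally spaced midpoints of the arcs. Let $(g_k)$ be any admissible sequence. For
$V\in\cS_N$ and $\psi\in\Psi$ put
\[
 f_i=P(g_k\chi_i),\qquad h_i=(Vf_i)^\psi,
\]
and define $\eta$ as in Lemma~\ref{le:sparse} with $n=6N$.

\begin{claim}\label{cl:one}
For fixed $M$ we have $\sup_\psi\E\sup_{t\le\tau}\eta(B_t)^2\to0$ as $k\to\infty$.
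\end{claim}

For $z\in\overline\D$ we have $h_i(z)=\nu(f_i)$, where $\nu=\nu_{\psi(z),\psi(0)}$
is the measure associated with $V$. Each atom of $\nu$ is within distance $1/M$
of at most three arcs $J_i$. So for all but $6N$ indices $i$ we may apply
Lemma~\ref{le:hermite} to $f_i$ with $d=1/(2M)$. By \eqref{eq:off} this gives
\[
 \eta(z)\le\delta_k\sum_{m=0}^{2N-1}\abs{(V(w^m))^\psi(z)},
\]
where $\delta_k\to0$ and $\delta_k$ does not depend on $z$ or $\psi$. The claim
follows from Doob's maximal inequality, since
$\norm{(V(w^m))^\psi}_2\le\norm V$.

\begin{claim}\label{cl:two}
$\displaystyle\limsup_{M\to\infty}\,\limsup_{k\to\infty}\,\sup_\psi
\sum_i\norm{h_i}_1\le\sqrt{6N}\,\norm P\,d(V)$.
\end{claim}

Let $W\in\cW$ and $w_i=(Wf_i)^\psi$. Since $\abs{g_k\sum_i\pm\chi_i}\le1$ for
every choice of signs, averaging over the signs yields
\[
 \sum_i\norm{h_i-w_i}_2^2\le\norm P^2\norm{V-W}^2,\qquad
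 \sum_i\norm{w_i}_2^2\le\norm P^2\norm W^2 .
\]
By \eqref{eq:L4} it follows that
$\sum_i\norm{w_i}_4^4\le C_0\,\omega_W(2/M)^2\norm P^2\norm W^2$. Pointwise,
\[
 \sum_i\abs{h_i}\le\eta+\sqrt n\Bigl(\sum_i\abs{h_i-w_i}^2\Bigr)^{1/2}
 +n\Bigl(\sum_i\abs{w_i}^4\Bigr)^{1/4}.
\]
Integrate over $\T$, use Claim~\ref{cl:one} and \eqref{eq:omega}, and take the
infimum over $W$. This proves Claim~\ref{cl:two}.

\medskip

Since $\norm\cdot_e$ and $d$ are norm continuous, it suffices to prove the theorem
for a finite sum. Then $T\in\cS_N$ with $N=\sum_lN_l$. Take $(g_k)$ from
Lemma~\ref{le:null}(ii), and form $h_i$ and $\eta$ with $V=T$. Let
\[
 \eps>\norm P\,d(T),\qquad A>\norm P\sum_l\sqrt{6N_l}\,d(T_l),\qquad\eps\le A .
\]
As $d(T)\le\sum_ld(T_l)$, both numbers can be taken arbitrarily close to their
lower bounds. Choose $W\in\cW$ with $\norm P\norm{T-W}<\eps$, and choose $K$ with
$A/(K\eps)\le c_*/3$. For all large $M$, all $k$ and $\psi$, and $\#S\le Kn$,
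\[
 \abs{h_S}_*\le\norm P\norm{T-W}+\omega_W(2Kn/M)\le\eps .
\]
Apply Claim~\ref{cl:two} to each $T_l$ and add. It follows that we can fix such an
$M$ for which also $\sum_i\norm{h_i}_1\le A$ for all large $k$ and all $\psi$.

Now Lemma~\ref{le:sparse} applies to $h=(TPg_k)^\psi$. Take
$\lambda^2=96\eps A/c_*$. By Claim~\ref{cl:one}, for large $k$ we have
$\abs{\{\abs h>\lambda\}}\le c_*$ for every $\psi$. So
$\abs{TPg_k}_*\le2\lambda$ by \eqref{eq:JS}, and $\norm T_e^2\le C\eps A$.
\end{proof}

\section{A weakly compact limit of linear combinations}\label{sec:example}

We turn to Theorem~\ref{thm:sharp}. The operator will have the form
$Wf=\sum_k\hat f(2^k)e_k$, where $\hat f(n)$ is the $n$th Taylor coefficient of
$f$. To approximate it we sample $f'$ in $L$ successive rounds, using $L$ points in
each round. This takes about $L^2$ symbols and leaves an error of order
$L^{-1/2}$.

The sampling is done on a torus and then transferred to $\T$ by a lacunary
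substitution. Consider the probability measures $\mu$ on $\T^{d+1}$ with the
following property: for some $j$, the coordinates $x_0,\dots,x_{j-1}$ are constant,
while $x_{j+1},\dots,x_d$ are uniformly distributed and $x_j,\dots,x_d$ are
independent. For $H\in C(\T^{d+1})$ let $\Theta(H)$ be the supremum of
$\inf_{c\in\C}\norm{H-c}_{L^2(\mu)}$ over these $\mu$. Given integers
$1=m_0<m_1<\dots<m_d$, put $\tilde H(\zeta)=H(\zeta^{m_0},\dots,\zeta^{m_d})$.

\begin{lemma}\label{le:transfer}
Let $\mathcal H\subset C(\T^{d+1})$ be relatively compact and let $\delta>0$. If all
the ratios $m_{i+1}/m_i$ are large enough, then for every $H\in\mathcal H$ and every
arc $I$
\[
 \inf_{c\in\C}\Bigl(\frac1{\abs I}\int_I\abs{\tilde H-c}^2\Bigr)^{1/2}
 \le\Theta(H)+\delta .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples along which all the ratios tend to
infinity. After passing to a subsequence, the functions $H$ converge uniformly,
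each $m_i\abs I$ converges in $[0,\infty]$, and the images of normalized arc length
on $I$ under $\zeta\mapsto(\zeta^{m_i})_i$ converge weak-star to a measure $\mu$.

Let $j$ be the last index for which $m_j\abs I$ stays bounded. For $i<j$ we have
$m_i\abs I\to0$, so $x_i$ is $\mu$-a.e.\ constant. A character that involves some
$x_i$ with $i>j$ becomes $\zeta^m$ with $\abs m\abs I\to\infty$, so its
$\mu$-integral is zero. Hence $\mu$ is one of the measures defining $\Theta$. Since
$\Theta$ is continuous in the uniform norm, passing to the limit gives a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $k\ge2$ put $n_k=2^k$ and $\delta_k=n_k^{-3}$.

\emph{Step 1: peak functions.} We choose polynomials $p_k$ with
$\norm{p_k}_\infty=1$ and $p_k(1)=0$. Let $\pi_k\ge\abs{p_k}$ be the square root of
the Poisson extension of $\abs{p_k}^2$ from $\T$ to $\overline\D$, and let
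$U_k=\{\pi_k>\delta_k\}$. We require that
\begin{equation}\label{eq:peak}
 \pi_j\le\delta_j\delta_k\quad\text{on $U_k$ whenever $j\ne k$.}
\end{equation}
Suppose $p_j$ has been chosen for $j<k$. The set $\Omega$ on which
$\pi_j<\delta_j\delta_k$ for all $j<k$ is a neighbourhood of $1$ in $\overline\D$,
and it misses these $U_j$. Let $p_k$ be the normalization of $(1-z)(1+z)^m$, with
$m$ so large that $\pi_k\le\delta_k^2$ off $\Omega$. This achieves
\eqref{eq:peak}. It follows that the sets $U_k$ are disjoint, that
$\sum_{j\ne k}\pi_j\le\delta_k$ on $U_k$, and that $\sum_k\pi_k\le2$ everywhere.

\emph{Step 2: one block.} Fix $k$, and write $n=n_k$, $p=p_k$ and $r=1-1/n$. We work
on a torus whose coordinates are, in this order,
\[
 \zeta;\quad\theta_{1,1},\dots,\theta_{1,n},\xi_1;\quad\dots;\quad
 \theta_{n,1},\dots,\theta_{n,n},\xi_n .
\]
Define trigonometric polynomials by $X_0=0$ and
\[
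 X_s=X_{s-1}+n^{-1/2}(1-\abs{X_{s-1}}^2)\,\xi_s,\qquad1\le s\le n .
\]
Since $n^{-1/2}\le1/2$, induction gives $\abs{X_s}\le1$. The increments are
orthogonal for Haar measure, so Jensen's inequality gives
$\norm{X_n}_2^2\ge(1-\norm{X_n}_2^2)^2$. Hence $\norm{X_n}_2^2>1/3$.

Let $L$ be a power of two with $4\le L\le n$. Divide $\{1,\dots,n\}$ into $L$
consecutive \emph{rounds} of length $n/L$. For $1\le l,i\le L$ let
$\vartheta_{l,i}=\theta_{s,i}$, where $s$ is the first index of round $l$, and put
\[
 G_l=X_{ln/L}-X_{(l-1)n/L},\qquad
 \phi_{l,i}=rp(\zeta)\vartheta_{l,i},\qquad
 v_{l,i}=\frac1np(\zeta)\,\bar\vartheta_{l,i}^{\,n-1}G_l .
\]
Let $\abs f_*\le1$. The function
$y(\zeta,\theta)=n^{-1}p(\zeta)\bar\theta^{n-1}f'(rp(\zeta)\theta)$ has modulus at
most $\abs{p(\zeta)}$. Its mean over $\theta\in\T$ is
$y_0(\zeta)=r^{n-1}\hat f(n)p(\zeta)^n$. Consider the sampling error
\[
 D=\frac1L\sum_{l,i=1}^Lv_{l,i}f'(\phi_{l,i})-y_0X_n=\sum_{l=1}^LG_lY_l,\qquad
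 Y_l=\frac1L\sum_{i=1}^L\bigl(y(\zeta,\vartheta_{l,i})-y_0(\zeta)\bigr).
\]
Clearly $\abs{Y_l}\le2\abs p$ and $\abs D\le4L\abs p$. We claim that
$\Theta(D)\le5L^{-1/2}$.

Let $l(s)$ be the round containing $s$. Then
\[
 D=n^{-1/2}\sum_{s=1}^nb_s\xi_s,\qquad b_s=(1-\abs{X_{s-1}}^2)Y_{l(s)},
\]
and $b_s$ depends only on coordinates preceding $\xi_s$. Take $\mu$ and $x_j$ as in
the definition of $\Theta$. The terms with $\xi_s$ before $x_j$ are constant. A term
with $\xi_s=x_j$ has modulus at most $2n^{-1/2}\le2L^{-1/2}$. The terms with $\xi_s$
after $x_j$ are orthogonal in $L^2(\mu)$. For each round that contains such terms,
with at most one exception, all the $\vartheta_{l,i}$ come after $x_j$, and then
$\int\abs{Y_l}^2\,d\mu\le1/L$ by independence. So the sum of these terms has squared
norm at most
\[
 \frac1n\Bigl(n\cdot\frac1L+\frac nL\cdot4\Bigr)=\frac5L .
\]
This proves the claim.

As $f$ and $L$ vary, the functions $D$ form a bounded equicontinuous family. We now
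make one substitution $H\mapsto\tilde H$, with ratios so large that the following
three statements hold.

(a) The functions $X_n$ and $\bar\vartheta_{l,i}^{\,n-1}G_l$ become analytic
polynomials vanishing at $0$. This is possible because in each of their monomials
the last coordinate present is some $\xi_s$, with exponent $1$.

(b) $\abs{\tilde D}_*\le CL^{-1/2}$ for all $f$ and $L$ as above. This follows from
Lemma~\ref{le:transfer} with $\delta=1/n$, since $\abs\cdot_*$ is equivalent to the
supremum of the quadratic mean oscillations over arcs.

(c) The polynomial $e_k=r^{n-1}p^n\tilde X_n$ satisfies $\abs{e_k}_*\ge1/C$. Indeed,
fix an arc $I$ on which $\abs p^{2n}\ge1/2$. As the ratios tend to infinity, the
argument of Lemma~\ref{le:transfer} (with $j=0$) shows that the variance of $e_k$ on
$I$ tends to $r^{2n-2}\norm{X_n}_2^2\abs I^{-1}\int_I\abs p^{2n}$. This is at least
$1/(6e^2)$.

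Denote the substituted functions by $\phi^k_{l,i}$, $v^k_{l,i}$ and $D^k$. They are
analytic, $D^k(0)=0$, and on $\D$
\begin{equation}\label{eq:sizes}
 \abs{e_k}\le\abs{p_k},\qquad
 \abs{\phi^k_{l,i}}\le(1-1/n_k)\abs{p_k},\qquad
 \abs{v^k_{l,i}}\le2\abs{p_k}/n_k .
\end{equation}

\emph{Step 3: the operator.} Put $Wf=\sum_{k\ge2}\hat f(n_k)e_k$. Then
$\norm{Wf}_\infty\le2\norm f_{H^2}$. So $W\colon\BMOA\to\BMOA$ factors through $H^2$
and is weakly compact. It is not compact, because $W(z^{n_k})=e_k$ tends to $0$
pointwise while $\abs{e_k}_*\ge1/C$.

\emph{Step 4: joining the blocks.} Fix $L=2^{k_0}\ge4$ and let $\abs f_*\le1$. We
have $\gamma(D^k,a)\le4L\pi_k(a)$, and each $a$ lies in at most one $U_k$. Hence
(b) gives
\begin{equation}\label{eq:sumD}
 \Bigl\lVert\sum_{k\ge k_0}D^k\Bigr\rVert_*
 \le CL^{-1/2}+4L\sum_{k\ge k_0}\delta_k\le CL^{-1/2}.
\end{equation}
Define
\[
 \Phi_{l,i}=\sum_{k\ge k_0}\phi^k_{l,i},\qquad V_{l,i}=\sum_{k\ge k_0}v^k_{l,i}.
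\]
We omit the indices $l,i$ for a moment. On $U_k$, $k\ge k_0$, we have
$\abs{\Phi-\phi^k}\le\delta_k$ and $\abs{V-v^k}\le\delta_k$, so
$\abs\Phi\le1-1/(2n_k)$ and $\abs V\le3/n_k$. Outside these sets, $\abs\Phi$,
$\abs V$ and $\sum_{k\ge k_0}\abs{p_k}$ are all at most $2L^{-3}$. Thus $\Phi$ is an
analytic self-map of $\D$, and $\abs V\le6(1-\abs\Phi)$.

We use \eqref{eq:sizes} together with the estimates
$\abs{f'(w)}\le(1-\abs w)^{-1}$ and $\abs{f''(w)}\le C(1-\abs w)^{-2}$. On $U_k$,
$k\ge k_0$, they give
\begin{align*}
 \Abs{Vf'(\Phi)-\sum_{j\ge k_0}v^jf'(\phi^j)}
 &\le\abs{V-v^k}\abs{f'(\Phi)}+\abs{v^k}\abs{f'(\Phi)-f'(\phi^k)}
   +2\sum_{j\ne k}\abs{p_j}\\
 &\le Cn_k\delta_k\le CL^{-2}.
\end{align*}
Elsewhere the left-hand side is at most $CL^{-3}$. Summing over $l,i$ and using
\eqref{eq:sumD}, we obtain
\begin{equation}\label{eq:approx}
 \Bigl\lVert Wf-\sum_{k<k_0}\hat f(n_k)e_k
 -\frac1L\sum_{l,i=1}^LV_{l,i}\cdot(f'\circ\Phi_{l,i})\Bigr\rVert_*\le CL^{-1/2}.
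\end{equation}

\emph{Step 5: removing the derivatives.} Call an operator
$f\mapsto V\cdot(f'\circ\Phi)$ \emph{elementary} if $\Phi$ is an analytic self-map
of $\D$, $V$ is analytic, and $\abs V\le b(1-\abs\Phi)$ for some constant $b>0$. For
$0<t<1/(2b)$ the function $\Phi+tV$ is then a self-map of $\D$, and Taylor's formula
gives
\[
 \bigl\lVert t^{-1}(C_{\Phi+tV}-C_\Phi)f-V\cdot(f'\circ\Phi)\bigr\rVert_\infty
 \le Cb^2t\abs f_* .
\]
So every elementary operator lies in the norm closure of $\cL_2$.

The $L^2$ operators in the last sum of \eqref{eq:approx} are elementary. Moreover,
$n\hat f(n)$ is a limit of divided differences of $f'$ at $n$ points tending to $0$,
uniformly for $\abs f_*\le1$. Thus $f\mapsto\hat f(n_k)e_k$ is a norm limit of sums
of $n_k$ elementary operators with constant $\Phi$. Since $\sum_{k<k_0}n_k\le L$, we
conclude that $\dist(W,\cL_{4L^2})\le CL^{-1/2}$. The sets $\cL_N$ increase with $N$,
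so $\dist(W,\cL_N)\le CN^{-1/4}$ for all $N$.

Finally, choose $T_N\in\cL_N$ with $\norm{W-T_N}\le CN^{-1/4}$. Then
$\norm{T_N}_w\le CN^{-1/4}$, whereas $\norm{T_N}_e\to\norm W_e>0$. This proves the
last assertion of the theorem.
\end{proof}

\begin{remark}
The rate in Theorem~\ref{thm:sharp} is an exact threshold. By \eqref{eq:main}, every
weakly compact operator $W$ on $\BMOA$ satisfies
$\norm W_e\le CN^{1/4}\dist(W,\cS_N)$ for all $N$. It is therefore compact as soon as
$\liminf_NN^{1/4}\dist(W,\cS_N)=0$.
\end{remark}

\section{Results for the Bloch space}\label{sec:bloch}

Since $\BMOA$ embeds continuously in $\Bloch$, condition (v) of
Theorem~\ref{thm:linear} implies (i). The following proposition gives the converse and
so finishes the proof of that theorem.

\begin{prop}
If $T\in\cL_N$ is compact on $\BMOA$, then $T$ maps $\Bloch$ compactly into $\BMOA$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:tests} we have $\alpha(T)\le2\alpha_0(T)=0$. So \eqref{eq:E} is
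available for every $\eps>0$, with $M$ and $R$ depending on $\eps$. Taking $f=1$
there gives $\abs{\nu(E)}\le C_N\eps$ for each outer cluster $E$. On the other hand,
$\nu(E)$ belongs to the fixed finite set
$\{\sum_js_j\lambda_j:s_j\in\{-1,0,1\}\}$. If $\eps$ is small enough, then every outer
cluster therefore has $\nu(E)=0$.

On an outer cluster we may now replace $f$ by $f-f(c_E)$ in \eqref{eq:E}. Summing over
all clusters, we find that outside a set of measure $c_*/2$
\[
 \abs{(Tf)^\psi(\zeta)}\le C_N\eps\abs f_\Bloch+C_NM[f]_R .
\]
For $f\in\BMOA$ it follows from \eqref{eq:JS} that
\[
 \abs{Tf}_*\le C_N\eps\abs f_\Bloch+C_NM[f]_R .
\]
Applying this to dilates and using lower semicontinuity, we extend the inequality to
all $f\in\Bloch$. Hence $T\colon\Bloch\to\BMOA$ is bounded. Since $\eps$ can be
arbitrarily small, $\norm{Tf_k}_*\to0$ whenever $(f_k)$ is bounded in $\Bloch$ and
tends to $0$ locally uniformly. By Montel's theorem, $T\colon\Bloch\to\BMOA$ is
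compact.
\end{proof}

\begin{remark}
(1) For $N=1$ we see that condition \eqref{L} characterizes the compactness of
$C_\varphi\colon\Bloch\to\BMOA$.

(2) The dependence on $N$ is sharp in \eqref{eq:main}. We have not determined the
optimal dependence on $N$ in Theorem~\ref{thm:tests}.
\end{remark}

\end{document}
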